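\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\lev}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The sharp exponent for variational solutions]{The sharp exponent for variational solutions of the non-Newtonian Navier--Stokes equations}
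\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schiffer and Xylander define variational solutions of the non-Newtonian Navier--Stokes equations as minimisers of a space-time functional of strain and stress, and prove existence for growth exponents $p\ge\frac{3d+2}{d+2}$. We show that this range is optimal in every dimension $d\ge3$. For each smaller $p>1$ there is an admissible polyconvex integrand which has no minimiser for any smooth initial datum. The proof constructs unforced flows in the energy class that start from rest although their stress is dissipative almost everywhere.
\end{abstract}
\maketitle

\section{Introduction}
This article concerns a variational formulation of the system
\begin{equation}\label{NS}
\begin{cases}
\partial_tu+\dv(u\otimes u)=\dv\sigma-\nabla\pi&\text{in }(0,T)\times\Omega,\\
\dv u=0&\text{in }(0,T)\times\Omega,\\
u(0,\cdot)=u_0&\text{in }\Omega.
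\end{cases}
\end{equation}
Here
\begin{itemize}
\item $\Omega$ is the $d$-torus, or a bounded Lipschitz domain with $u=0$ on $\partial\Omega$;
\item $u$ is the velocity and $\epsilon=\epsilon(u)=\frac12(\nabla u+\nabla u^T)$ the rate of strain;
\item $\sigma$ is the symmetric trace-free stress and $\pi$ the pressure.
\end{itemize}
Following the data-driven approach of \cite{CMO,LSS}, Schiffer and Xylander \cite{SX} impose no constitutive law. They leave $\sigma$ free and minimise a functional over the solutions of \eqref{NS}. We determine the exponents for which this problem is always solvable when $d\ge3$.

\subsection{General setting}
Let $1<p<\infty$, $q=\frac p{p-1}$ and $C_E\ge2$. Let $X$ be the set of pairs $(\epsilon(u),\sigma)$ for which $u\in L_\infty(L_2)\cap L_p(W^1_p)$ and $\sigma\in L_q$ solve \eqref{NS} weakly and
\begin{equation}\label{X3}
\|u\|_{L_\infty(L_2)}^2\le C_E\bigl(\|u_0\|_{L_2}^2+\|\epsilon\|_{L_p}^p+\|\sigma\|_{L_q}^q+1\bigr).
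\end{equation}
For $p>\frac{2d}{d+2}$ this is the class of \cite[Definition 6.2]{SX}. Put $I(\epsilon,\sigma)=\int_0^T\!\int_\Omega f(\epsilon,\sigma)$ on $X$, and $I=\infty$ elsewhere. The assumptions of \cite{SX} on the integrand are:
\begin{itemize}
\item[(A0)] $f$ is continuous and $f\ge0$;
\item[(A1)] $f\le C_1(1+|\epsilon|^p+|\sigma|^q)$;
\item[(A2)] $f\ge C_2(|\epsilon|^p+|\sigma|^q)-C_3-C_4\,\epsilon\cdot\sigma$;
\item[(A3)] $f$ is $\widetilde{\mathscr A}$-quasiconvex, where $\widetilde{\mathscr A}$ encodes the linear part of \eqref{NS}.
\end{itemize}
About (A3) we only use that it holds for convex functions of $(\epsilon,\sigma,\epsilon\cdot\sigma)$, see \cite[Lemma 3.10 and Section 5.2]{SX}.

By \cite[Theorem 6.7]{SX}, $I$ has a minimiser if $p\ge p_d:=\frac{3d+2}{d+2}$. For $\frac{2d}{d+2}<p<p_d$, minimisers for general $f$ are obtained in \cite[Theorem 7.3]{SX} only after an a priori energy bound is added to the definition of $X$. The unrestricted problem is left open there.

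\subsection{Overview of the results}
A \emph{smooth datum} is a solenoidal field $u_0\in C_c^\infty(\Omega)$. For $K>0$ write
\[
\Theta_K(\epsilon,\sigma)=K\,\epsilon\cdot\sigma-|\epsilon|^p-|\sigma|^q .
\]

\begin{theorem}[Sharp range of existence]\label{thmA}
Let $d\ge3$ and $1<p<p_d$. There is $K=K(d,p)$ such that
\[
f=\log\bigl(1+\exp(-\Theta_K)\bigr)
\]
satisfies \textup{(A0)--(A3)} and, for all $\Omega,T,C_E$ and every smooth datum, $\inf I=0$ is not attained. Consequently, $I$ has a minimiser for all integrands satisfying \textup{(A0)--(A3)} and all data if and only if $p\ge p_d$.
\end{theorem}

This follows from a statement about a differential inclusion.

\begin{theorem}[Self-sustained dissipative flows]\label{thmB}
Let $d\ge3$ and $1<p<p_d$. There is $K=K(d,p)$ with the following property. For every smooth datum there is $C_0\ge0$, with $C_0=0$ if $u_0=0$, such that for every $M>0$ some $(\epsilon,\sigma)\in X$ satisfies
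\[
\Theta_K(\epsilon,\sigma)\ge-C_0\ \text{ a.e.},\qquad
\Theta_K(\epsilon,\sigma)\ge M\ \text{ outside a set of measure }1/M .
\]
\end{theorem}

We note three consequences.
\begin{itemize}
\item[(R1)] There is a Lavrentiev gap. By Jensen's inequality, the functional of Theorem~\ref{thmA} has a positive infimum on the flows with $\int\!\!\int\epsilon\cdot\sigma\le\frac12\|u_0\|_{L_2}^2$.
\item[(R2)] For $p=2$ and $u_0=0$ we have $\sigma=\mathbb A\epsilon$, where $\mathbb A=\Id-\frac{\epsilon\otimes\epsilon}{|\epsilon|^2}+\frac{\sigma\otimes\sigma}{\epsilon\cdot\sigma}$ if $\epsilon\ne0$ and $\mathbb A=\Id$ otherwise. So the unforced Navier--Stokes system with a suitable bounded, measurable, symmetric and uniformly elliptic viscosity tensor has a non-zero energy-class solution starting from rest.
\item[(R3)] For $u_0=0$ the set $X$ is not weakly closed (Corollary~\ref{cor}). Hence, below $p_d$, the lower semicontinuity theorem \cite[Theorem 6.5]{SX} needs the proviso that the limit satisfies \eqref{X3}.
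\end{itemize}
The case $d=2$, $p<2$ remains open. We use $d\ge3$ both for Mikado flows and in Lemma~\ref{local}.

\subsection{Some remarks on the method and on earlier work}
Burczak, Modena and Sz\'ekelyhidi \cite{BMS} construct non-unique power-law flows in the energy class for $p<\frac{2d}{d+2}$. For larger $p<p_d$ their solutions are only distributional. Cheskidov and Luo \cite{CL} obtain energy anomalies for forces that are rougher than $X$ allows.

A failure of the energy equality would not by itself prove Theorem~\ref{thmA}, since $f$ penalises every point at which the stress does negative work. Our proof has three parts. First, we create kinetic energy at a single point at small cost. Second, we use infinitely many rescaled copies of this flow to pay for their own cost, so that the dissipation is positive up to the divergence of a flux. Third, we realise that flux by corrugations, which makes the dissipation positive pointwise.

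We use Gavrilov's steady Euler flow \cite{G}, the Mikado flows of \cite{DS}, and the standard inversion of the divergence on oscillatory fields \cite{DLS}. The laminates of Section~\ref{sec:step} are modelled on Brenier's multiphase flows \cite{B}. Travelling packets appear in \cite{BCK}, and passing between steady states with small forces is an idea of Shnirelman \cite{Sh}. Section~\ref{sec:redis} follows the pattern of Nash's corrugations. For singular solutions of parabolic systems with measurable coefficients, compare \cite{M}.

\subsection{Structure}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:redis} shows how to redistribute dissipation. In Section~\ref{sec:step} we shrink a steady Euler flow at small cost, and in Section~\ref{sec:source} we build the energy sources. The theorems are proved in Section~\ref{sec:appl}.

\subsection*{Notation}
From now on $d\ge3$ and $1<p<p_d$. Thus $p<3$ and
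\[
\kappa:=\tfrac12\bigl(3d+2-(d+2)p\bigr)\in(0,d).
\]
We write $Q_a=(-a,a)\times B_a$ and $\langle x\rangle=1+|x|$, and $\PP$ is the Leray projection on $\R^d$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Flows, oscillations and gauges}\label{sec:prelim}

\subsection{Flows and the divergence equation}
A \emph{flow} is a pair $(u,\sigma)$, with $u$ solenoidal and $\sigma$ symmetric, such that $\partial_tu+\dv(u\otimes u-\sigma)$ is a gradient. We allow $\sigma$ to have a trace. Removing it at the end preserves $\epsilon\cdot\sigma$ and does not increase $|\sigma|$. If $w=\dv Z$ is solenoidal and $Z$ is symmetric, then
\begin{equation}\label{perturb}
(u+w,\ \sigma+\partial_tZ+u\otimes w+w\otimes u+w\otimes w)
\end{equation}
is again a flow.

A compactly supported field $F$ is \emph{equilibrated} if $\int F=0$ and $\int x\wedge F=0$. On a ball, Bogovskii's right inverse of the divergence preserves compact support and is pseudodifferential of order $-1$ \cite[Theorem 3.2]{CM}. For equilibrated $F$, use it to solve $\partial_jB_{ij}=F_i$ and then $\partial_kC_{ijk}=\frac12(B_{ij}-B_{ji})$. The field
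\[
(\B F)_{ij}=B_{ij}-\partial_k(C_{ijk}-C_{ikj}-C_{jki})
\]
is symmetric, $\dv\B F=F$, and $\B$ has order $-1$. On an annulus the same formula gives a bounded map from $L_{2d}$ to $L_\infty$.

A solenoidal field $v$ on a ball can be \emph{localised}. It equals $\dv\Psi$, where
\[
\Psi(y)=\int_0^1\lambda^{d-2}\bigl(v(\lambda y)\otimes y-y\otimes v(\lambda y)\bigr)\,d\lambda .
\]
Take $\dv(\chi\Psi)$ with a cut-off $\chi$, and cancel its angular momentum by a field $\psi(|y|)Ay$, with $A$ antisymmetric, supported in an outer annulus. The result is solenoidal, equilibrated, and equal to $v$ on a smaller ball. The operation is linear and bounded on each $C^m$.

\subsection{Oscillating fields}
Let $Y(t,\cdot)$ be a submersion into $\R^m$ and put $\nabla'=\nabla Y^T\nabla_\xi$. The operators $\dv',\Delta',\epsilon'$ are formed with $\nabla'$. A \emph{profile} $F(t,x,\xi)$ is smooth, compactly supported in $x$ and $1$-periodic in $\xi$. Its mean in $\xi$ is $\langle F\rangle$. At frequency $k$ we evaluate it at $\xi=kY$.

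If $\langle F\rangle=0$, the symmetric profile $\mathcal SF=2\epsilon'(\Delta'^{-1}F)-(\dv'\Delta'^{-1}F)\Id$ has mean zero, and after evaluation
\begin{equation}\label{antidiv}
F=k^{-1}\dv(\mathcal SF)-k^{-1}\dv_x\mathcal SF .
\end{equation}
Here $\dv_x$ acts on the slow variable only. The identity can be iterated on its last term.

If $\langle W_0\rangle=0$ and $\dv'W_0=0$, then
\begin{equation}\label{sol}
w=k^{-3}\Delta\dv\bigl[\Delta'^{-2}(\nabla'W_0-\nabla'W_0^T)\bigr]=W_0+k^{-1}W_1+k^{-2}W_2+k^{-3}W_3
\end{equation}
is solenoidal and equilibrated. Each $W_j$ has mean zero and involves $j$ slow derivatives. If $m=1$ and $W_0$ is even in $\xi$, then $W_1$ is odd.

For $\alpha\in\{\be_i\}\cup\{\be_i\pm\be_j:i<j\}$ fix smooth functions $\varphi_\alpha$ on the $d$-torus with disjoint supports, $\alpha\cdot\nabla\varphi_\alpha=0$, $\langle\varphi_\alpha\rangle=0$ and $\langle\varphi_\alpha^2\rangle=1$, see \cite{DS}. Every symmetric matrix satisfies
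\[
A=\sum_{i<j,\pm}\tfrac12(\lambda\pm A_{ij})(\be_i\pm\be_j)^{\otimes2}+\sum_i\bigl(A_{ii}-(d-1)\lambda\bigr)\be_i^{\otimes2}.
\]
Near a positive diagonal matrix all coefficients are positive for a suitable $\lambda$. Suppose that $Y$ is a system of coordinates transported by a smooth field $U$, and that $\nabla YR_0\nabla Y^T$ is near such a matrix. For a cut-off $\chi$ we then get $R:=\chi^2R_0=\sum A_\alpha\otimes A_\alpha$, with smooth $A_\alpha$ parallel to $(\nabla Y)^{-1}\alpha$. The \emph{Mikado field for $R$} is \eqref{sol} with $W_0=\sum A_\alpha\varphi_\alpha$. It satisfies
\begin{equation}\label{mik}
\partial_tw+\dv(U\otimes w+w\otimes U+w\otimes w)=\dv(R+w\otimes w-W_0\otimes W_0)+F,
\end{equation}
where the profile $F$ has mean zero and contains no fast derivative:
\[
F=(\partial_t+U\cdot\nabla_x+\dv U+\nabla U)\sum_jk^{-j}W_j+\sum_\alpha(\varphi_\alpha^2-1)\dv(A_\alpha\otimes A_\alpha).
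\]

\subsection{Levels and gauges}
A \emph{triple} $(u,\sigma,J)$ is a flow together with a vector field $J$, the flux. Its \emph{net dissipation} is
\[
\D=\epsilon(u)\cdot\sigma+\dv J .
\]
A flow is regarded as a triple with $J=0$. Given a point $z=(t,x)$, a length $r$ and a strain $e$, put $\tau=r^2e^{2-p}$ and define the \emph{chart}
\begin{gather*}
\Gamma_z(s,y)=(t+\tau s,\ x+\tau s\,u(z)+ry),\\
\hat u=\frac{u\circ\Gamma_z-u(z)}{re},\qquad
\hat\sigma=\frac{\sigma\circ\Gamma_z}{e^{p-1}},\qquad
\hat J=\frac{J\circ\Gamma_z}{re^p}.
\end{gather*}
In the chart, $\D$ is divided by $e^p$ and the convective term acquires the factor $r^2e^{3-p}$. The chart is \emph{natural of level $e$} if $r=e^{(p-3)/2}$. Then this factor is $1$, $\tau=1/e$, and $e^p\tau r^d=e^2r^{d+2}=e^{-\kappa}$.

\begin{definition}
The \emph{level} $\lev(z)$ of a triple is the infimum of those $e$ for which, in the natural chart of level $e$, the following are bounded by $1$ on $Q_1$: the derivatives of $\hat u$ of orders $1$ to $4$, the field $\hat\sigma$, and the derivatives of $\hat J$ of orders $0$ to $2$.

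A \emph{gauge} with constant $A$ on an open set $O$ is a pair of positive functions $(r,e)$ with $r^2e^{3-p}\le A$ such that, for each $z\in O$, the cylinder $\Gamma_z(Q_4)$ lies in $O$, the functions $r,e$ vary on it by at most a factor $A$, and
\[
\|\hat u\|_{C^4(Q_4)}+\|\hat\sigma\|_{L_\infty(Q_4)}+\|\hat J\|_{C^2(Q_4)}\le A .
\]
It is \emph{natural} if its charts are.
\end{definition}

Multiplying the level of a natural chart by $L\ge1$ shrinks its cylinders and multiplies the listed bounds by at most $L^{-(p-1)/2}$. In particular, bounds by a constant at level $e$ imply $\lev\le Ce$.

\begin{lemma}\label{cover}
\textup{(i)} For $e_0>0$ and large $L$, the function $L\max\{\lev,e_0\}$ defines a natural gauge on the open set $\{\lev<\infty\}$, with a constant depending only on $d,p$.

\textup{(ii)} Given a gauge and a set $\cA\subset O$, there are countably many $z_i\in\cA$ such that the cylinders $Q^i=\Gamma_{z_i}(Q_1)$ cover $\cA$ and each $Q^i_*=\Gamma_{z_i}(Q_4)$ meets at most $C(A)$ others.
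\end{lemma}
\begin{proof}
(i) Let $e=2\max\{\lev,e_0\}$. Recentring the chart of level $e(z)$ shows that $e\le Ce(z)$ on $\Gamma_z(Q_{1/2})$. If $z'\in\Gamma_z(Q_c)$ and $e(z')\le e(z)$, then $z\in\Gamma_{z'}(Q_{1/2})$, so that $e(z)\le Ce(z')$. Now raise the level.

(ii) If $\Gamma_z(Q_4)$ meets $\Gamma_{z'}(Q_4)$, the transition map is affine and bi-Lipschitz with constant $C(A)$. Take a maximal family for which the $\Gamma_{z_i}(Q_a)$ are disjoint, with $a=a(A)$ small, and compare volumes.
\end{proof}

\section{Redistribution of dissipation}\label{sec:redis}

\begin{proposition}\label{redis}
Let $(r,e)$ be a gauge with constant $A$ on a spatially bounded set $O$. Assume that $\tau\le\tau_0$ and that $e^p$ is integrable over bounded time intervals. For each $\eps>0$ there is a flow $(\tilde u,\tilde\sigma)$, equal to $(u,\sigma)$ outside $O$, such that a.e.\ on $O$
\[
|\nabla\tilde u|^p+|\tilde\sigma|^q\le Ce^p,\qquad
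\epsilon(\tilde u)\cdot\tilde\sigma\ge\D-\eps e^p .
\]
Moreover $\|(\tilde u-u)(t)\|_{L_2}^2\le C\int_{O\cap\{|t'-t|\le8\tau_0\}}e^p$. Here $C=C(d,p,A,\eps)$.
\end{proposition}

A \emph{perturbation} is a solenoidal field $w=\dv Z$ with $Z\in C_c^\infty(Q_4)$ symmetric. Its \emph{size} is $\|w\|_{C^1}+\|Z\|_{C^1}$.

\begin{lemma}\label{local}
Let $u\in C^3(\overline Q_4)$ be solenoidal and let $\eps>0$.

\textup{(i)} Some perturbation of size less than $\eps$ satisfies $\epsilon(u+w)\ne0$ on $\overline Q_1$.

\textup{(ii)} Let $\epsilon(u)\ne0$ on $\overline Q_3$, and let $J\in C^1$ be supported in $\overline Q_2$. There are a perturbation of size less than $\eps$ and a symmetric $\Sigma\in C_c(Q_3)$ with $\dv\Sigma=0$ such that
\[
|\epsilon(u+w)\cdot\Sigma-\dv J|<\eps\quad\text{on }\overline Q_4 .
\]
\end{lemma}
\begin{proof}
(i) The symmetric trace-free matrices form a space of dimension $\frac12d(d+1)-1>d+1$. So the image of $-\epsilon(u)$ is a null set. Choose a small matrix $A$ outside it, localise $y\mapsto Ay$, and cut off in time.

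(ii) We may assume that $J$ is smooth. At each point, the unit vectors $v$ with $v\cdot\epsilon(u)v\ne0$ form a non-empty open set, and their orthogonal complements span $\R^d$. By a partition of unity, $J$ is therefore a finite sum of pieces, each of which has, in suitable orthonormal coordinates, the form
\[
J=\phi\,\be_2,\qquad \epsilon_{33}:=\epsilon(u)_{33}\ne0\ \text{ near }\supp\phi .
\]
We treat the pieces successively, taking each perturbation so small that the earlier estimates and the conditions $\epsilon_{33}\neq0$ persist. So consider one piece.

For a symmetric $\Psi$ whose first row vanishes, define a divergence-free field $\Sigma[\Psi]$ by
\[
\Sigma_{ij}=\partial_1^2\Psi_{ij},\qquad
\Sigma_{1i}=\Sigma_{i1}=-\partial_1\partial_j\Psi_{ij},\qquad
\Sigma_{11}=\partial_i\partial_j\Psi_{ij}\qquad(i,j\ge2).
\]
Let $\mathsf T=\phi\,(\be_2^{\otimes2}-\frac{\epsilon_{22}}{\epsilon_{33}}\be_3^{\otimes2})$, so that $\mathsf T\cdot\epsilon(u)=0$ and $\mathsf T\be_2=J$. With $\xi=y_1/\delta$ and a cut-off $\chi$ equal to $1$ near $\supp\phi$, put
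\[
w=a\delta^4\Delta(\be_2\partial_1-\be_1\partial_2)(\chi\sin\xi),\qquad
\Sigma_0=\Sigma\bigl[\tfrac{2\delta}a\mathsf T\cos\xi\bigr].
\]
Since $\Delta v=\dv2\epsilon(v)$ for solenoidal $v$, the field $w$ is a perturbation of size at most $Ca$. Fix $a$ small and let $\delta\to0$. Near $\supp\phi$ we have $w=-a\delta\cos\xi\,\be_2$. The term of order $1/\delta$ in $\Sigma_0$ is a multiple of $\mathsf T$, and is orthogonal to $\epsilon(u+w)$. Hence
\[
\epsilon(u+w)\cdot\Sigma_0=2\sin^2\xi\,\dv J+\beta\sin\xi+O(\delta),
\]
with a continuous $\beta$ that is supported in $\supp\phi$ and independent of $\delta$. Add $\Sigma[\delta^2(\beta_1\sin\xi+\beta_2\cos2\xi)\be_3^{\otimes2}]$ to $\Sigma_0$. This contributes $-\epsilon_{33}(\beta_1\sin\xi+4\beta_2\cos2\xi)+O(\delta)$. It remains to choose smooth $\beta_1,\beta_2$ uniformly close to $\beta/\epsilon_{33}$ and $-\dv J/(4\epsilon_{33})$.
\end{proof}

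\begin{proof}[Proof of Proposition~\ref{redis}]
For fixed $w$ and $\Sigma$, the conclusions of Lemma~\ref{local} are open conditions on $(u,J)$ in $C^1$. By Arzel\`a--Ascoli, finitely many choices therefore serve all $(u,J)$ in a bounded subset of $C^4\times C^2$, with $|\epsilon(u)|\ge c$ in case (ii). So the norms of $w$ and $\Sigma$, and the lower bound for $|\epsilon(u+w)|$ in (i), are uniform.

Cover $O$ by Lemma~\ref{cover}, and split the $Q^i_*$ into $C(A)$ families of disjoint cylinders. The charts stay fixed from now on. Going through the families, apply (i) and \eqref{perturb} in each chart. At each step take a size that is small compared with the lower bounds already obtained. At the end the strain is at least $ce$ on $O$.

Let $(\psi_i)$ be a partition of unity subordinate to the $\Gamma_{z_i}(Q_2)$, with uniformly bounded derivatives in the charts. Go through the families again. Apply (ii) to $\psi_iJ$, use \eqref{perturb}, and add $\Sigma$ to the stress. A step of size $\eps'$ changes $\epsilon\cdot\sigma$ on $Q^i_*$ by $\dv(\psi_iJ)+O(\eps'e^p)$, with a constant that depends only on the earlier steps. Choosing the finitely many sizes successively gives the pointwise claims.

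The velocity added in $Q^i_*$ has squared $L_\infty(L_2)$-norm at most $Cr^{d+2}e^2\le C\int_{Q^i_*}e^p$. Supports are disjoint within each family. Thus, on bounded time intervals, the sums converge in $L_\infty(L_2)\cap L_p(W^1_p)$ and in $L_q$. The limit is a flow and satisfies the last estimate.
\end{proof}

\section{Shrinking a steady Euler flow}\label{sec:step}
For $\nu>0$ define $\lev_\nu$ like $\lev$, but with $\tau=1/e$, $r=(\nu e^{p-3})^{1/2}$ and $\hat\sigma=\sigma\circ\Gamma_z/(\nu e^{p-1})$. Write $G_\mu(x)=\exp(\mu d/2)\,G(\exp(\mu)x)$.

\begin{proposition}\label{step}
For each $E>0$ there are an equilibrated steady Euler flow $G\in C_c^\infty(B_1)$ with $\frac12\|G\|_{L_2}^2=E$, and exponents $\beta>0$ and $\beta'\in(0,\frac13)$, with the following property. For small $\nu$ put $\mu=\nu^{\beta'}$ and $\Lambda=\nu^{-1/(d+1)}$. There is a smooth flow supported in $B_\Lambda$ that equals $(G,0)$ for $t\le1$ and $(G_\mu,0)$ for $t\ge T_\nu-1$, where $2\le T_\nu\le C|\log\nu|$, and
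\begin{equation}\label{content}
\nu\int_0^{T_\nu}\!\!\int_{B_{4\Lambda}}(1+\lev_\nu)^p\le\mu\nu^\beta .
\end{equation}
\end{proposition}

The point is the gain $\nu^\beta$. The required stress is carried by small packets of thin, fast sheets. A force normal to the sheets is a pressure, so the packets can turn at no cost. They start with little energy, draw more from $G$, and return it elsewhere.

\subsection{Parameters}
Let $\eta\to0$. We choose $\omega^{-1},\ell,\varsigma,\mu$, in this order, as powers of $\eta$ with large exponents. The symbol $P_j$ denotes a bound $\eta^{-C}$ in which $C$ may depend on the first $j$ of these exponents and on the number of derivatives involved. Only finitely many such bounds occur. We may thus assume that each of $P_0\omega^{-c}$, $P_1\ell^c$, $P_2\varsigma^c$, $P_3\mu^c$ is at most $\eta$. Finally,
\begin{equation}\label{nu}
h=\mu^N,\qquad\nu=(\mu h)^p\varsigma^{p-1}.
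\end{equation}
We write $O^*(h^a)$ for a bound $\mu^{-C}h^a$ with $C=C(d,p)$. The integer $N=N(d,p)$ is large compared with these $C$, and is fixed before the exponent of $\mu$. In particular $h^3\le\nu\le h$. Since $\nu$ is a fixed power of $\eta$, all small $\nu$ occur.

\subsection{The steady flow and its linearisation}
In every dimension $d\ge2$ there is a non-zero, smooth, compactly supported steady Euler solution $(G_0,\pi_0)$ with $G_0\cdot\nabla\pi_0=0$. For $d=2$ take a radial vortex, and for $d=3$ see \cite{G}. To pass from $d$ to $d+2$, note that $d\int\pi_0=-\int|G_0|^2<0$, and take $\phi(\pi_0(x)+\frac12|y|^2)\,(G_0(x),y^\perp)$ with a suitable $\phi\in C_c^\infty(-\infty,0)$.

Subtracting a disjoint translate makes $G_0$ equilibrated. After scaling and translation it is supported in a ball $B$ such that the images of $3B$ under the signed permutation matrices are disjoint and lie in $B_1$. Every object built in $3B$ is copied to these images. This defines an equivariant $G$, which we normalise to have energy $E$.

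Let $G'=\frac d2G+x\cdot\nabla G$. Both $G$ and $G'$ are stationary solutions, with $F=0$, of
\begin{equation}\label{lin}
\partial_tv+\PP\dv(G\otimes v+v\otimes G)=\PP F,\qquad\dv v=0 .
\end{equation}
Write $\mathsf W^m$ for the Bessel potential space of order $m$ over $L_{4d}(\R^d)$, so that $\mathsf W^{1/2}\subset L_\infty$. Equation \eqref{lin} reads
\[
(\partial_t+G\cdot\nabla)v=(2\nabla\Delta^{-1}\dv-\Id)(v\cdot\nabla G)+\PP F .
\]
Its propagator on each $\mathsf W^m$ thus grows at most exponentially. We work on $[-T_*,T_*+1]$, where $T_*=c_0^{-1}|\log\eta|$ and $c_0$ is fixed below. There the propagator is bounded by $P_0$.

Let $v[R]$ solve \eqref{lin} with $F=-\dv R$ and $v(-T_*)=0$. If $|\int\!\!\int R\cdot\varphi|\le\eps\|\varphi\|_{C^1_{t,x}}$ for all $\varphi$, then testing with the adjoint equation bounds $v[R](T_*)$ in $\mathsf W^{-d-4}$ by $P_0\eps$. By interpolation,
\begin{equation}\label{interp}
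\|v[R](T_*)\|_{\mathsf W^{-1/2}}\le P_0\,\eps^c\,\|v[R](T_*)\|_{\mathsf W^0}^{1-c}.
\end{equation}

\subsection{Trajectories}
On $B$, let $S_0$ and $S_1$ be the trace-free parts of $\B G$ and $\B G'$. Then $\int_BS_0\cdot\nabla G=-\|G_0\|_{L_2}^2$ and $\int_BS_1\cdot\nabla G=0$. Put
\[
g(t)=\frac1{\pi\cosh(c_0t)},\qquad
\mathsf M=\frac1d\Id+\frac{|B|}{2\|G_0\|_{L_2}^2}\frac{\dot g}g\,S_0-c_0S_1 .
\]
We have $\int c_0g=1$, $g(\pm T_*)\sim\eta$ and $\mathsf M=\Id/d+O(c_0)$. The function $\dot g/g+2\mathsf M\cdot\nabla G$ has mean zero on $B$. Solving a Neumann problem and extending the solution, we find $\bar b(t)\in C_c^\infty(2B)$, with all derivatives bounded, such that
\[
\dv\bar b=-\dot g/g-2\mathsf M\cdot\nabla G\ \text{ in }B,\qquad \bar b\text{ is tangent to }\partial B .
\]
For labels $\zeta\in2B$ solve
\[
\dot{\bar X}=(G+\bar b)(\bar X),\qquad
\tfrac d{dt}\log\bar V=-(\mathsf M\cdot\nabla G)(\bar X),\qquad
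(\bar X,\bar V)(-T_*)=(\zeta,V_0).
\]
Choose $V_0\le P_0$ so large that $\bar V\ge1/\eta$ throughout. Let $\mathsf m=g(T_*)V_0^{-2}$, and let $\chi_0\in C_c^\infty(2B;[0,1])$ equal $1$ on $B$. The density $\bar g$ of $\bar X_\#(\mathsf m\chi_0\bar V^2d\zeta)$ solves
\[
\partial_t\bar g+\dv\bigl(\bar g(G+\bar b)\bigr)=-2\bar g\,\mathsf M\cdot\nabla G .
\]
Hence $\bar g=g$ on the invariant set $B$. Outside $B$, the speed $\bar V$ is constant and $\mathsf M=\Id/d$. It follows that
\begin{equation}\label{mass}
\int_{2B}\mathsf m\bar V^2\,d\zeta\le Cg(t)\qquad(|t|\le T_*).
\end{equation}
Let $\vartheta(t)$ be a cut-off equal to $1$ for $|t|\le T_*-2$ and to $0$ for $|t|\ge T_*-1$. The stress $R_0=\vartheta\bar g\,\mathsf M$ satisfies $-\PP\dv R_0=\vartheta(c_0gG'-C\dot gG)$. Therefore
\begin{equation}\label{R0}
v[R_0](T_*)=(1+O(\eta))\,G'+O(\eta)\,G .
\end{equation}

We now add fast turning. Take a closed immersed curve in the unit sphere through all the points $\pm\be_i$ and $(\pm\be_i\pm\be_j)/\sqrt2$. The point $(0,\Id/d)$ lies in the interior of the convex hull of the pairs $(\bt,\bt\otimes\bt)$ along this curve, relative to the pairs whose second entry has trace one. So every nearby pair is the average for a smooth positive density on the curve, depending affinely on the pair. Reparametrising gives immersed $1$-periodic loops with these first and second moments. Fix $c_0$ so small that this applies to $(\bar b/\bar V,\mathsf M)$, evaluated along $\bar X(t,\zeta)$. Let $\bt(t,\zeta)$ be the value of the corresponding loop at $\omega t$. Solve
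\begin{equation}\label{ode}
\dot X=G(X)+V\bt,\qquad \tfrac d{dt}\log V=-\bt\cdot\nabla G(X)\bt
\end{equation}
with the same initial values.

For $y=(X,\log V)$ this has the form $\dot y=\mathsf F(t,\zeta,y,\omega t)$. The averaged field $\bar{\mathsf F}$ has the solution $\bar y=(\bar X,\log\bar V)$, and is $C$-Lipschitz in $y$ near $\bar y$. The substitution $y=\tilde y+\omega^{-1}\int_0^{\omega t}(\mathsf F-\bar{\mathsf F})(t,\zeta,\tilde y,\cdot)$ gives $\dot{\tilde y}=\bar{\mathsf F}+O(P_0/\omega)$, including derivatives in $(\zeta,\tilde y)$. By Gronwall's lemma, $y-\bar y$ and its $\zeta$-derivatives are $O(P_0/\omega)$. In particular $X(t,\cdot)$ is $P_0$-bi-Lipschitz.

The density $R_1$ of $\vartheta X_\#(\mathsf m\chi_0V^2\,\bt\otimes\bt\,d\zeta)$ has $x$-derivatives bounded by $P_0$, as does $R_0$. An integration by parts in $t$ gives $|\int\!\!\int(R_1-R_0)\cdot\varphi|\le P_0\omega^{-1}\|\varphi\|_{C^1}$. By \eqref{interp},
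\begin{equation}\label{R1}
\|v[R_1-R_0](T_*)\|_{\mathsf W^{-1/2}}\le\eta .
\end{equation}
By \eqref{ode}, the vector $a_0=\frac d{dt}(V\bt)+V\bt\cdot\nabla G(X)$ is orthogonal to $\bt$, and $|a_0|\ge V(c\omega-P_0)\ge1$. Complete $a_0/|a_0|$ by parallel transport to an orthonormal frame $\mathbf N(t)$ of $\bt^\perp$ in which it is the first vector. The derivatives of $\mathbf N$ are bounded by $P_1$.

\subsection{Packets}
Let $U$ be solenoidal and equivariant, with $U-G=O(\mu P_3)$ together with its derivatives. Write $D_t=\partial_t+U\cdot\nabla$. For each label define \emph{track coordinates} $(s,y)\in\R\times\R^{d-1}$ by
\[
x=\Psi(t,s,y):=\mathrm{Fl}^U_{s\to t}\bigl(X(s)+\mathbf N(s)y\bigr),
\]
where $\mathrm{Fl}^U$ is the flow map of $U$. The \emph{packet} is the set $|(s-t,y)|<2\ell$. At its centre $\nabla_{s,y}\Psi=(V\bt,\mathbf N)+O(\mu P_3)$. We retain the labels in $\ell'\mathbb Z^d\cap\supp\chi_0$, where $\ell'=P_1\ell$ is chosen so that the packets are disjoint. Fix a smooth probability density $\psi$ supported in $B_1$, and put
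\[
b=\partial_s\Psi,\qquad\Phi=y_1,\qquad
\rho=\vartheta(t)\,\mathsf m\chi_0(\zeta)\Bigl(\frac{\ell'}\ell\Bigr)^d\,
\frac{\psi((s-t,y)/\ell)}{|\det\nabla_{s,y}\Psi|}.
\]
Set $\bar\rho=\mathsf m(\ell'/\ell)^d/V$ and $\gamma=\eta/g$. Then $\rho\le C\bar\rho$ and $|\dot\vartheta|\le C\gamma$. The quantities $\bar\rho,\gamma,V$ and their reciprocals are at most $P_1$.

The coordinates $(s,y)$ are transported by $U$, and $(s-t,y)$ are transported by $U+b$. Hence
\begin{equation}\label{kin}
D_t\Phi=b\cdot\nabla\Phi=0,\qquad|D_t\rho+\dv(\rho b)|\le C\gamma\bar\rho .
\end{equation}
Also $|b|\le2V$ and $|\nabla\Phi|\sim1$. Evaluating at the centre, which moves with $U+b$, we find on the whole packet
\begin{equation}\label{acc}
a:=D_tb+b\cdot\nabla b+b\cdot\nabla U=|a_0|\nabla\Phi+O(P_1\ell).
\end{equation}

The sheets will have volume fraction $\theta$ and transition width $\delta(t)$, given by
\begin{equation}\label{delta}
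\theta=\mu\rho,\qquad\delta=\mu\varsigma V(\gamma\bar\rho V)^{-1/(p-1)},
\qquad\text{so that}\quad
\nu\Bigl(\frac V{\delta h}\Bigr)^{p-1}=h\mu\gamma\bar\rho V .
\end{equation}
Let $\iota(\xi)$ be the $1$-periodic indicator of $[-\frac\theta2,\frac\theta2]$, convolved with a fixed even non-negative mollifier scaled to $[-\delta,\delta]$. We always take $|\xi|\le\frac12$. Put
\[
H=\frac{\iota-\theta}{1-\theta},\qquad
R[U]=\mu^{-1}\sum_{\text{packets}}\langle H^2\rangle\,b\otimes b .
\]
The profile $H$ is even and has mean zero. It equals $1$ for $|\xi|\le\frac\theta2-\delta$, and $-\frac\theta{1-\theta}$ for $|\xi|\ge\frac\theta2+\delta$.

\begin{lemma}\label{target}
$\|v[R[G]](T_*)-G'\|_{\mathsf W^{-1/2}}\le C\eta$.
\end{lemma}
\begin{proof}
Take $U=G$, and put $R_2=\sum\rho\,b\otimes b$ and $j=\sum\rho b$. Comparison of a Riemann sum with its integral gives $|\int\!\!\int(R_2-R_1)\cdot\varphi|\le P_1\ell\|\varphi\|_{C^1}$. By \eqref{kin}, both $j$ and $D_tj+\dv R_2$ are $O(P_1)$. Since $\PP(G\cdot\nabla\nabla\phi)=-\PP(\nabla G^T\nabla\phi)$, the field $v[R_2]-\PP j$ solves \eqref{lin} with $\|F\|_{\mathsf W^0}\le P_1$. So $\|v[R_2]\|_{\mathsf W^0}\le P_1$, and \eqref{interp} gives $\|v[R_2-R_1](T_*)\|_{\mathsf W^{-1/2}}\le\eta$.

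Next, $\langle\iota^2\rangle=\delta\phi(\theta/\delta)$, where $\phi$ is smooth, $\phi(0)=0$ and $\phi'=1$ on $[2,\infty)$. Thus $R[G]-R_2$ is bounded by $P_1\varsigma$ and has Lipschitz constant $P_2$. Its $\mathsf W^{1/2}$-norm is therefore at most $P_2\varsigma^{1/2}$. Combine these bounds with \eqref{R0} and \eqref{R1}.
\end{proof}

\subsection{The mean flow}
\begin{lemma}\label{mean}
Fix $t_0\in(0,1)$. There is a smooth, solenoidal, equivariant and equilibrated $U$, equal to $G$ for $t\le-T_*$ and to $G_\mu$ for $t\ge T_*+t_0$, such that
\[
\partial_tU+\dv(U\otimes U+\mu R[U]+R_*)+\nabla\pi=F_0,\qquad|F_0|\le h^4+\Lambda^{-d-2}.
\]
The fields $U,\pi,F_0$ are supported in $B_\Lambda$, and $F_0=0$ for $t\notin(-T_*,T_*+t_0)$. The difference $U-G$ and its derivatives are bounded by $\mu P_3\langle x\rangle^{-d-2}$. The stress $R_*$ is compactly supported in $(T_*,T_*+t_0)\times B_3$, its derivatives are $O(\mu P_3)$, and
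\[
|R_*|+|D_tR_*|\le C\mu\eta .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: iteration.} Consider equivariant fields $v=\PP\dv Z$, with $Z$ smooth, symmetric and supported in $\overline B_1$. Averaging over the group, we may assume that $\int Z$ is a multiple of $\Id$. So outside $B_1$ we have $v=\nabla\phi$, with $\phi$ harmonic and $O(|x|^{-d-1})$. The field $\dv(v\otimes v-\frac12|v|^2\Id)$ is supported in $\overline B_1$ and equilibrated. Hence this class is preserved by the iteration
\[
v_0=0,\qquad v_{n+1}=v\bigl[R[G+\mu v_n]+\mu\,v_n\otimes v_n\bigr].
\]
By smooth dependence for ordinary differential equations, $U\mapsto R[U]$ is $P_3$-Lipschitz in $C^m$-norms, with a fixed loss of derivatives. By induction, $v_{n+1}-v_n$ and its potential $Z$ are $O(\mu^nP_3)$ together with their derivatives. Thus $U=G+\mu v_{4N}$ solves the equation with $R_*=0$, up to an error $O(\mu^{4N+1}P_3)$ supported in $\overline B_1$.

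\emph{Step 2: a small potential for $v=v_1-G'$.} At time $T_*$ write $v=\dv Z+\nabla\phi$, with $\phi$ vanishing at a point of $\partial B_{3/2}$. Let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_{3/2}$. The field $\chi v+\phi\nabla\chi=\dv Z+\nabla(\chi\phi)$ is equilibrated. By Lemma~\ref{target} and interior estimates for harmonic functions, it is $O(\eta)$ in $\mathsf W^{-1/2}$. Applying $\B$ on $B_2$ gives $v(T_*)=\PP\dv S(T_*)$ with $\|S(T_*)\|_{\mathsf W^{1/2}}\le C\eta$.

For a symmetric $S$ put $\tilde S=S-(\Delta^{-1}\dv\dv S)\Id$, so that $\dv\tilde S=\PP\dv S$, and
\[
\mathcal KS=\B\dv\bigl(G\otimes\dv\tilde S+\dv\tilde S\otimes G-G\cdot\nabla\tilde S\bigr).
\]
The second derivatives of $\tilde S$ cancel in the divergence, so $\mathcal K$ is bounded on every $\mathsf W^m$. Solve $(\partial_t+G\cdot\nabla)S=-\mathcal KS$ on $[T_*,T_*+1]$. Uniqueness for \eqref{lin} gives $v=\PP\dv S$ there. Both $S$ and $(\partial_t+G\cdot\nabla)S$ are $O(\eta)$ in $\mathsf W^{1/2}\subset L_\infty$, and all derivatives of $S$ are $O(P_3)$.

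\emph{Step 3: cut-offs.} For $t\ge T_*$ we have $W:=U-G_\mu=\PP\dv(\mu S+O(\mu^2P_3))$. Replace $U$ by $G_\mu+\vartheta_1W$, where $\vartheta_1(t)$ falls from $1$ to $0$ inside $(T_*,T_*+t_0)$. The new error is $\dot\vartheta_1W+(\vartheta_1^2-\vartheta_1)\dv(W\otimes W)$. Up to a gradient it equals $-\dv R_*$, with $R_*=-\mu\dot\vartheta_1S+O(\mu^2P_3)$.

Outside $B_2$ the field $U$ is a harmonic gradient, and its Bernoulli pressure is $O(\mu P_3|x|^{-d-1})$. Cut off both in $B_\Lambda\setminus B_{\Lambda/2}$. Restore the divergence by Bogovskii's operator on this annulus, averaged over the group. This creates an error $O(\mu P_3\Lambda^{-d-2})$. Equivariance makes $U$ equilibrated.
\end{proof}

\subsection{The laminate}
In each packet let $w$ be given by \eqref{sol} with $Y=\Phi$, $k=1/h$ and $W_0=Hb$. Put $u_1=U+\sum w$.

\begin{lemma}\label{lam}
Up to a compactly supported gradient,
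\[
\partial_tu_1+\dv(u_1\otimes u_1)=\dv\bigl(hR_c-R_*+O^*(h^2)\bigr)+F_0+O(h^4).
\]
The new terms are supported in the packets, and $R_c$ is a symmetric profile with derivatives $O^*(1)$ and $|R_c|\le C\mu\gamma\bar\rho V$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the profile of $D_tw+w\cdot\nabla U+\dv(w\otimes w)$. Since $W_0$ is even and $W_1$ is odd,
\[
\langle\mathcal E\rangle=\dv\bigl(\langle H^2\rangle b\otimes b+O^*(h^2)\bigr),
\]
which matches the term $\mu R[U]$ in Lemma~\ref{mean}. Let $\bar H=\int_0^\xi H$. Incompressibility gives $W_1\cdot\nabla\Phi=-\dv_x(\bar Hb)$. By \eqref{kin}, $\mathcal E=\mathcal E_0+O^*(h)$, where
\[
\mathcal E_0=Ha+(H^2-H)\,b\cdot\nabla b+\mathcal T\,b,\qquad
\mathcal T=D_tH+Hb\cdot\nabla_xH-H_\xi\dv_x(\bar Hb).
\]
We estimate these terms in $L_1(d\xi)$, modulo functions independent of $\xi$. By \eqref{acc}, the first is $|a_0|H\nabla\Phi+O(\mu P_1\ell)$. The second is $O(P_1(\delta+\theta^2))$.

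For the third, suppose first that $\theta>2\delta$. Then $\mathcal T=0$ for $|\xi|<\frac\theta2-\delta$. For $|\xi|>\frac\theta2+\delta$ it is a constant of size $O(\mu P_2)$. For $|\xi-\frac\theta2|\le\delta$ we have
\[
H_\theta=-\tfrac12H_\xi+O(1),\qquad
\bar H=\tfrac\theta2+O(\delta),\qquad
\bar H_\theta=\tfrac12(1-H)+O(\delta),
\]
and $\dot\delta H_\delta=O(P_1)$. Consequently, on this interval,
\[
\mathcal T=-\tfrac12H_\xi\bigl(D_t\theta+\dv(\theta b)\bigr)+O(P_2).
\]
Since $\mathcal T$ is even and $\|H_\xi\|_{L_1}\le C$, \eqref{kin} bounds $\mathcal T$, modulo a constant, by $C\mu\gamma\bar\rho+P_2(\delta+\mu^2)$.

Now let $\theta\le2\delta$. The function $\theta$ is non-negative with second derivatives $O(\mu P_2)$, so $|\nabla_{t,x}\theta|\le P_2(\mu\theta)^{1/2}\le\mu P_2\varsigma^{1/2}$. Using $\|H_\theta\|_{L_1}+\|H_\xi\|_{L_1}+\|H_\delta\|_{L_1}\le C$ and $|\bar H|\le C\delta$, we get $\|\mathcal T\|_{L_1}\le\mu P_2\varsigma^{1/2}$.

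By the choice of the parameters, in both cases
\[
\mathcal E_0-\langle\mathcal E_0\rangle=|a_0|H\nabla\Phi+\mathcal E',\qquad\|\mathcal E'\|_{L_1(d\xi)}\le C\mu\gamma\bar\rho V .
\]
The first term is $\nabla(h|a_0|\bar H)$ plus a mean-zero profile of size $O^*(h)$. Put $R_c=\mathcal S\mathcal E'$. With one fast variable, $\mathcal S$ involves a single integration, which gives the stated bound. Iterating \eqref{antidiv} a fixed number of times disposes of the remaining terms.
\end{proof}

\subsection{Removing the stress away from the interfaces}
Put $\mathsf d=|\xi|-\frac\theta2$. In each packet choose smooth cut-offs $\chi_\pm(t,x,\xi)$, with derivatives $O^*(1)$, supported in $\{\mp\mathsf d>2\delta\}$ and equal to $1$ on $\{\mp\mathsf d\ge3\delta\}\cap\supp R_c$. On $\{\mp\mathsf d>\delta\}$ we have $u_1=U^\pm+O^*(h)$, where
\[
U^+=U+b,\qquad U^-=U-\tfrac\theta{1-\theta}\,b .
\]
These fields transport $Y^+=(s-t,y)$ and $Y^-=(s^-,y)$ respectively. Here $s^-=s+O(\mu P_3)$ solves the transport equation, with $s^-=s$ before the packet arrives. In both cases $\nabla Y\nabla Y^T=\operatorname{diag}(V^{-2},1,\dots,1)+O(P_1\ell)$.

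Add the Mikado fields $w^\pm$ for $h\chi_\pm^2(\Id-R_c)$, with $\xi=\Phi/h$ inserted, at frequency $k=h^{-5/4}$. Their amplitude is $O^*(h^{1/2})$. A slow derivative costs $O^*(h^{-1})$, but $\partial_t+U^\pm\cdot\nabla$ costs only $O^*(1)$, because it annihilates $\Phi$. In \eqref{mik} we therefore have $F=O^*(1)$ and $w^\pm-W_0=O^*(h^{3/4})$. Each iteration of \eqref{antidiv} gains $O^*(h^{1/4})$, and $(u_1-U^\pm)\otimes w^\pm=O^*(h^{3/2})$. Thus, up to a pressure and a remainder $O(h^4)$, the stress $hR_c$ is replaced by
\begin{equation}\label{stress}
h(1-\chi_+^2-\chi_-^2)R_c+O^*(h^{5/4}).
\end{equation}
The first term is supported in $\{|\mathsf d|\le3\delta\}$.

To remove $R_*$, let $Y$ be transported by $U$, with $Y(T_*,x)=x$. Fix $t_0$ so small that $\nabla Y$ stays close to $\Id$. Let $\chi\in C_c^\infty((T_*,T_*+t_0)\times B_3)$ equal $1$ on $\supp R_*$. Add the Mikado field for $\chi^2(C\mu\eta\Id+R_*)$, with $C$ large, at frequency
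\[
k_*=\bar e\,(\mu\eta)^{-1/2},\qquad\text{where }\bar e=(\mu\eta/\nu)^{1/p}.
\]
Its amplitudes satisfy $|A_\alpha|+|D_tA_\alpha|\le C(\mu\eta)^{1/2}$ and $\nabla(A_\alpha\otimes A_\alpha)=O(\mu P_3)$. Its gradient is at most $C\bar e$. By \eqref{mik} and \eqref{antidiv}, it leaves a stress of size at most $C(\mu\eta)^{1/2}/k_*=C\nu\bar e^{\,p-1}$ and a remainder $O(h^4)$.

Let $u$ be the resulting velocity. It is equilibrated, and all stresses and pressures have compact support. So the sum of $F_0$ and all remainders is equilibrated. The operator $\B$ on $B_\Lambda$ turns this sum into a stress of size $C\Lambda(h^4+\Lambda^{-d-2})\le C\nu$. This defines a smooth flow $(u,\sigma)$ from $(G,0)$ to $(G_\mu,0)$.

\subsection{The level of the flow}
\begin{proof}[Proof of Proposition~\ref{step}]
After a shift in time only \eqref{content} remains. Put
\[
e=\bar e\,\langle x\rangle^{-(d+1/2)/p}+\sum_{\text{packets}}\frac V{\delta h}\one_{\{|\mathsf d|\le4\delta\}},
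\]
where the sum is present only for $|t|\le T_*$. On $B_{4\Lambda}$ we have $e^p\ge c\mu\eta\,\nu^{-1/(2d+2)}\ge1$. We claim that $\lev_\nu\le Ce$ there. We must bound $\sigma$ by $C\nu e^{p-1}$, and the chart derivatives of $u$ by $Cre$.

Let the centre of the chart satisfy $|x|\ge4$. Then $u=U$ and $|\sigma|\le C\nu$ on the cylinder, and $r,\tau\le1$. The claim follows because the derivatives of $U$ are at most $\mu P_3\langle x\rangle^{-d-2}\le(\nu e^p)^{1/2}\le\min\{1,re^2\}$.

For $|x|\le4$, up to factors $\mu^{\pm C}$ we have
\[
\tau\approx h,\qquad r\approx h^{3/2},\qquad re\approx h^{1/2},\qquad\nu e^{p-1}\approx h .
\]
In a packet, $u_1$ is a function of $(t,x,\Phi/h)$, and $h^{-1/2}w^\pm$ is a function of $(t,x,\Phi/h,kY^\pm)$, in both cases with derivatives $O^*(1)$. By \eqref{kin}, $(\partial_t+u\cdot\nabla)\Phi$ is $O^*(h^{1/2})$, and it is $O^*(h)$ where $|\mathsf d|\le\delta$. So the chart derivatives of $\Phi/h$ are $O^*(h^{1/2})$ at first order and $O^*(h)$ at higher orders. In particular, a cylinder that meets $\{|\mathsf d|\le3\delta\}$ has its centre in $\{|\mathsf d|\le4\delta\}$. The bound on $\sigma$ now follows from \eqref{stress} and \eqref{delta}.

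If the cylinder meets $\supp w^\pm$, then $u=U^\pm+O^*(h^{1/2})$ at its centre. So the chart derivatives of $kY^\pm$ are $O^*(h^{1/4})$, and those of $w^\pm$ are $O^*(h^{3/4})$. The chart derivatives of $u_1$ of order at least two are $O^*(h)$. So are the first derivatives at the centre, except for the spatial ones when $|\mathsf d|\le\delta$, which are at most $CrV/(\delta h)$. All these are at most $Cre$.

For the last Mikado field we have already bounded $\sigma$ and $\nabla u$. The spatial chart derivatives of $k_*Y$ are $O^*(h^{1/2})$, and the higher ones are $O^*(h)$. Its time derivative is $\lambda\alpha+O^*(h)$, with $|\lambda|\le C$. Here $\varphi_\alpha$ is the profile that is non-zero at the centre, and $\lambda=0$ if there is none. Since $\alpha\cdot\nabla\varphi_\alpha=0$ and the supports are disjoint, all chart derivatives of $u$ other than the first spatial ones are $O^*(h)$. This proves the claim.

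The first term of $e$ contributes at most $C\mu\eta$ to $\nu\int e^p\,dx$. In a packet, the set $\{|\mathsf d|\le4\delta\}$ has measure at most $C\delta V\ell^d$. By \eqref{delta} and \eqref{mass}, the packets contribute at most
\[
C\sum\mu\gamma\bar\rho V^3\ell^d=C\mu\gamma\sum\mathsf mV^2\ell'^d\le C\mu\gamma g=C\mu\eta .
\]
The time integral is thus at most $C\mu\eta|\log\eta|\le\mu\nu^\beta$ for some $\beta>0$.
\end{proof}

\section{Energy sources}\label{sec:source}

\subsection{Creating energy at a point}
\begin{lemma}\label{pump}
Let $E,\eps>0$. There are $t_1\le\eps$ and a flow on $\R\times\R^d$ with $u\in L_\infty(L_2)$ such that:
\begin{enumerate}
\item it is smooth away from the origin, and its support lies in $[0,\infty)\times B_\eps$ and shrinks to the origin as $t\downarrow0$;
\item for $t\ge t_1$ it equals $(G_*,0)$, where $G_*$ is an equilibrated steady Euler flow of energy $E$;
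\item $\int_0^{t_1}\!\int|\nabla u|^p+|\sigma|^q\le\eps$, and $\lev^p$ is integrable near the origin.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct the time-reversed flow, and then apply the symmetry $(u,\sigma)(t)\mapsto(-u,\sigma)(-t)$. Let $\lambda_0$ be large, and put
\[
\nu_n=\lambda_n^{-\kappa},\quad\mu_n=\nu_n^{\beta'},\quad\lambda_{n+1}=\exp(\mu_n)\lambda_n,\quad
\tau_n=\lambda_n^{-1-d/2},\quad\rho_n=\nu_n^{-1/(d+1)}/\lambda_n .
\]
Then $\lambda_n\uparrow\infty$, $\rho_n\downarrow0$, and $\sum_{m\ge n}\mu_m\lambda_m^{-a}\le C_a\lambda_n^{-a}$ for $a>0$. Rescale the flow of Proposition~\ref{step} for $\nu_n$ to $(\lambda_n^{d/2}u,\lambda_n^d\sigma)(t/\tau_n,\lambda_nx)$. Under this scaling, $\nu_n\int\lev_{\nu_n}^p$ becomes $\int\lev^p$.

Concatenate these flows on consecutive intervals $[s_n,s_{n+1}]$ of length $T_{\nu_n}\tau_n\le\mu_n\nu_n^{-1/2}\tau_n$. The total length is finite, so we may take $s_n\uparrow0$. Moreover $|s_n|\le C\nu_n^{-1/2}\tau_n$. As $\tau_n^{3-p}=\nu_n\lambda_n^{-2}$, this gives $|s_n|^{(3-p)/2}\le\rho_n$. By \eqref{content},
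\begin{equation}\label{sum}
\sum_n\int_{s_n}^{s_{n+1}}\!\!\int_{B_{4\rho_n}}(\tau_n^{-1}+\lev)^p\le C\lambda_0^{-\kappa\beta}.
\end{equation}
This gives the first claim in (3). The energy identity for smooth flows then bounds $u$ in $L_\infty(L_2)$. Since the support shrinks, $u(t)\to0$ in $L_1$ as $t\uparrow0$. So the extension by zero is a flow.

It remains to consider points with $4\rho_{n+1}<|x|\le4\rho_n$ and $t>s_{n+1}$. Take the natural chart with $\tau=\frac14(t-s_{n+1}+\tau_n)$. If $t\le|s_n|$, its unit cylinder has radius at most $\rho_n$ and lies after the time $s_n$. If $t>|s_n|$, it lies in $\{t>0\}$. In both cases the flow vanishes on it, so $\lev\le1/\tau$. These points contribute at most $C\sum\rho_n^d\tau_n^{1-p}$ to $\int\lev^p$, which is finite by \eqref{sum}.
\end{proof}

\subsection{Making room}
Consider a flow with a natural gauge $e$ of constant $A$ on $O$, and a set $\cA\subset O$. For large $L$, cover $\cA$ as in Lemma~\ref{cover}, using the natural gauge $Le$. Write $e_i=Le(z_i)$ and $\Gamma_i=\Gamma_{z_i}$.

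\begin{lemma}\label{tubes}
If $L\ge L(A)$, there are $\rho=\rho(A)\in(0,\frac12)$ and $y_i\in B_1$ such that the tubes $\Gamma_i((-4,4)\times B_{4\rho}(y_i))$ are disjoint. The flow can be changed inside them so that, in the $i$-th chart, $(\hat u,\hat\sigma)=0$ on $(-3,3)\times B_{2\rho}(y_i)$, while $\|\hat u\|_{C^4(Q_4)}+\|\hat\sigma\|_{L_\infty(Q_4)}\le C(A)$.
\end{lemma}
\begin{proof}
We have $|\hat u|\le CL^{-c}$. So, in the $i$-th chart, each neighbouring tube stays over a fixed ball of radius $C(\rho+L^{-c})$. There are boundedly many neighbours, and the $y_i$ can be chosen one after another.

Subtract a localisation of $\hat u$, cut off in time, using \eqref{perturb}. This makes $\hat u=0$ on $(-3,3)\times B_{3\rho}(y_i)$. There $\dv(\hat\sigma-\pi\Id)=0$, and $\pi(s)$ is bounded in $L_{2d}$ by Ne\v cas' inequality. Let $\chi\in C_c^\infty(B_{3\rho}(y_i))$ equal $1$ on $B_{2\rho}(y_i)$. For $|s|<3$ replace $\hat\sigma$ by $(1-\chi)\hat\sigma+\B((\hat\sigma-\pi\Id)\nabla\chi)$, with $\B$ taken on the annulus. This changes $\dv\hat\sigma$ by a gradient.
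\end{proof}

\subsection{Sources that pay for themselves}
\begin{proposition}\label{source}
In the setting of Lemma~\ref{tubes}, suppose that $\sum e_i^{-\kappa}$ is finite over bounded time intervals. For every $E>0$ there is a triple $(\tilde u,\tilde\sigma,J)$, equal to $(u,\sigma,0)$ outside $\bigcup Q^i_*$, whose net dissipation and level satisfy
\begin{gather}
\D\ge(E\one_{\cA}-C_*)\,e^p+c\,\lev^p\quad\text{a.e.\ on }O,\label{S1}\\
\int_{Q^i_*}\lev^p+\bigl\|(\tilde u-u)\one_{Q^i_*}\bigr\|_{L_\infty(L_2)}^2\le Ce_i^{-\kappa}.\label{S2}
\end{gather}
The constants depend only on $d,p,A,L,E$, and $C_*$ does not depend on $E$.
\end{proposition}
\begin{proof}
\emph{Step 1: a model.} Fix $E_1$ large, then $E_2$ large, and then $\eps$ small. Take the flow of Lemma~\ref{pump} with energy $E_2$, and move its singular point to $z_*=(-\frac52,0)$. Apply Lemma~\ref{tubes} to it, with the gauge of Lemma~\ref{cover}(i) for $e_0=1$ and with a small punctured ball $\cA_0$ around $z_*$. We use the index $j$ for this covering. Let $\rho$ be the smaller of the two tube radii. It does not depend on $E_1,E_2,\eps$.

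The cylinders shrink to $z_*$ as their centres tend to $z_*$. To see this, note that either $u\ne0$ throughout a cylinder, so that it lies in the support, or $|u|\le Cre$ on it, so that its spatial extent is at most $Cr$. A cylinder of bounded level centred close to $z_*$ would be of the second kind and would contain $z_*$, which is impossible. So the levels tend to infinity, and the assertion follows in both cases.

By Lemma~\ref{pump}(3) and bounded overlap, we can thus choose $\cA_0$ so that all $Q^j_*$ lie in the ball $\mathcal N'$ of radius $\rho/8$ around $z_*$, and
\begin{equation}\label{small}
\int\sum_je_j^p\one_{Q^j_*}=|Q_4|\sum_je_j^{-\kappa}\le\eps .
\end{equation}
For the modified flow consider the function
\[
\epsilon\cdot\sigma+\sum_je_j^p\bigl(E_1\one_{Q^j}-2\,\one_{Q^j_*}\bigr).
\]
If $E_1\ge C(d,p)$, it is non-negative on $\cA_0$. Only finitely many cylinders leave $\cA_0$. Hence, by \eqref{small} and Lemma~\ref{pump}(3), the function is at least $-\phi$, for some $0\le\phi\in C_c^\infty((-2.6,-2.4)\times B_1)$ with $\int\phi\le C\eps$.

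For an equilibrated steady flow $G$, the pair $(a(t)G,\dot a\,\B G)$ is a flow with $\int\epsilon\cdot\sigma\,dx=-\frac12\|G\|_{L_2}^2\frac d{dt}a^2$. A smooth flux, given by Bogovskii's operator on $B_3$, turns its dissipation into any function in $C_c^\infty(Q_3)$ with the same spatial integrals. Fix a probability density $\psi\in C_c^\infty(B_3)$ that is positive on $\overline B_2$. We use this device twice.

First, discharge $G_*$. Let $a$ fall from $1$ to $0$ on $[-2.3,2.5]$, with $-\frac d{dt}a^2\ge c$ on $[-2,2]$. Prescribe the net dissipation $-E_2\psi\frac d{dt}a^2$, which is at least $E_1\one_{Q_2}$.

Second, place a steady flow of unit energy in $B_\rho\setminus B_{\rho/2}$. Give it the amplitude $a=\vartheta(t)(\eps+\int_t^\infty\!\int\phi)^{1/2}$, where $\vartheta\in C_c^\infty(-3,-2)$ is fixed and equals $1$ on $[-2.6,-2.4]$. Prescribe the net dissipation $\phi+O(\eps)\psi$.

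We obtain a \emph{model} triple with flow supported in $(-3,3)\times B_\rho$, with flux in $C_c^\infty(Q_3)$, and with net dissipation $\D_0$ satisfying
\begin{equation}\label{model}
\D_0+\sum_je_j^p\bigl(E_1\one_{Q^j}-2\,\one_{Q^j_*}\bigr)\ge E_1\one_{Q_2}-\one_{Q_3}.
\end{equation}

\emph{Step 2: insertion.} Insert a copy of the model into each tube of the given flow, using the chart $\Gamma_i(s,y_i+y)$. In the same way insert copies into all tubes of these copies, and so on. Each copy is placed where the previous flow is a uniform translation without stress. So every finite stage is a flow, and net dissipations add.

A copy of total level $e'$, which is the product of the levels along its ancestry, contributes $Ce'^{-\kappa}$ to $\int|\nabla u|^p+|\sigma|^q$ and to the squared $L_\infty(L_2)$-norm. Copies of one generation have disjoint tubes, and $\sum_je_j^{-\kappa}\le\frac12$. Hence the construction converges in the energy class, and the limit is a flow. Let
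\[
\mathcal M=\sum e'^p\one_{Q'_*},
\]
summed over the cylinders of the second and later generations. Then $\int_{Q^i_*}\mathcal M\le Ce_i^{-\kappa}$. For the copy that belongs to a cylinder $Q'$, the right-hand side of \eqref{model} becomes at least $e'^p(E_1\one_{Q'}-\one_{Q'_*})$. Summing \eqref{model} over all copies therefore gives
\[
\D\ge-Ce^p+\sum_ie_i^p\bigl(E_1\one_{Q^i}-\one_{Q^i_*}\bigr)+\mathcal M\ge(E\one_\cA-C_*)e^p+\mathcal M ,
\]
provided that $E_1\ge CE$.

\emph{Step 3: the level.} It remains to show that $\lev^p\le C(e^p+\mathcal M)$ a.e. Let $\mathcal N$ be the ball of radius $\rho/4$ around $z_*$. The total volume of its copies in the $n$-th generation tends to zero. So a.e.\ point $z$ lies in finitely many copies of $\mathcal N$, and is not the centre of one.

Suppose that it lies in none. In the chart at $z$ we see the flow of Lemma~\ref{tubes} and boundedly many models of comparable level. Their singular points and all their descendants lie in the copies of $\mathcal N'$, at a definite distance from $z$. Hence $\lev(z)\le Ce(z)$.

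Otherwise pass to the coordinates of the last model whose $\mathcal N$ contains $z$. On $\mathcal N$ and a fixed neighbourhood of it, the only contributions from outside this model and its descendants are the fluxes of its ancestors and of the siblings of it or of its ancestors. There are boundedly many in each generation, and their relative levels decrease geometrically. Their sum is therefore bounded in $C^2$. If $z\in Q^j$ for some $j$, the previous argument in the $j$-th chart gives $\lev(z)\le Ce_j$. If not, then $z\notin\cA_0$. Only a fixed finite set of children is then present near $z$, and $\lev(z)\le C$. In the original coordinates, both bounds read $\lev(z)^p\le C(e^p+\mathcal M)(z)$.
\end{proof}

\section{Application to the variational problem}\label{sec:appl}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Start from the stationary flow $(u_0,u_0\otimes u_0)$, defined for all $t\in\R$. Put $b_0=\|u_0\|_{C^4}+\|u_0\|_{L_\infty}^{2/(p-1)}$. Choose finitely many disjoint closed balls that fill $\Omega$ up to measure $1/(2MT)$. We modify the flow in each of them separately, so consider $B_{R_0}$. Constants depend only on $d,p$ unless we say otherwise.

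\emph{Step 1: an expanding region.} For $e_0$ large, depending on $u_0$ and $R_0$, and for $t>0$, set
\[
e_*=e_0+\frac1t,\qquad r_*=e_*^{(p-3)/2},\qquad
R(t)=R_0\Bigl(1-\exp\Bigl(-\frac2{R_0}\int_0^tr_*e_*\Bigr)\Bigr),\qquad
\xi=\frac{R(t)-|x|}{r_*}.
\]
Since $\int_0^tr_*e_*\ge tr_*e_*\ge r_*$, we have $R\ge r_*$. Also $|\partial_t^mR|+|\partial_t^mr_*|\le Cr_*e_*^m$ for $m=1,2$. For $t\le1/e_0$ we have $R\le Cr_*$, and hence $e_*^pR^d\le Ct^{\kappa-1}$. So $e_*^p$ is integrable on $\{\xi>0\}$ over bounded time intervals.

The function $8e_*$ is a natural gauge on $\{t>0\}$. Apply Proposition~\ref{source} with $\cA=\{\xi\ge\frac12\}$, and with $L$ so large that all $Q^i_*$ lie in $\{\xi>\frac14\}$. After renaming constants, we get $\D\ge(E\one_\cA-C_*)e_*^p+c\,\lev^p$.

\emph{Step 2: the front.} Let $\chi\in C^\infty(0,\infty)$ equal $\xi^{p+1}\exp(2d\xi)$ on $(0,\frac12]$ and vanish for $\xi\ge\frac34$. On $\{\xi>0\}$ add the flux
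\[
J_0=-4^p(C_*+1)\,e_*^pr_*\,\chi(\xi)\frac x{|x|},\qquad
\dv J_0=4^p(C_*+1)\,e_*^p\Bigl(\chi'-\frac{(d-1)r_*}{|x|}\chi\Bigr).
\]
Since $|x|\ge(1-\xi)r_*$, the bracket is at least $\xi^p$ for $\xi\le\frac12$, and it is bounded everywhere. Now fix $E$ large. The flux $J_0$ changes $\max\{\lev,e_*\}$ on $\{\xi>\frac1{16}\}$ by at most a constant factor. We obtain
\begin{equation}\label{front}
\D\ge c\max\{\lev,e_*\}^p\quad(\xi>\tfrac14),\qquad
\D\ge(\xi e_*)^p-Cb_0^p\quad(0<\xi\le\tfrac14).
\end{equation}

Let $O$ be the open set $\{t>0,\ \xi>0,\ \lev<\infty\}$. For $\xi>\frac18$ take the natural gauge $e=L'\max\{\lev,e_*\}$ with $L'$ large. Lemma~\ref{cover}(i) applies, since $e_*$ varies by a bounded factor on its cylinders. For $\xi\le\frac18$ take
\[
e=\xi e_*+b_0,\qquad r=c_1\xi r_*,
\]
with $c_1$ small. Here $\xi e_*\le e\le2e_*$. Since $p<3$, we get $r^2e^{3-p}\le C$, $\tau e_*\le Cc_1^2\xi$ and $\tau|u_0|\le r\le1$. So $\xi$ changes by at most $Cc_1\xi$ on each cylinder. Moreover $|J_0|\le Cre^p$, and the same holds for its chart derivatives. The stationary flow has bounded chart norms because $e\ge b_0$. Near $\xi=\frac18$ the two definitions are comparable. Thus $(r,e)$ is a gauge on $O$ whose constant depends only on $d,p$. By \eqref{front}, $\D\ge ce^p-Cb_0^p$.

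\emph{Step 3: conclusion.} Proposition~\ref{redis} gives a flow with
\[
|\epsilon|^p+|\sigma|^q\le Ce^p,\qquad\epsilon\cdot\sigma\ge ce^p-Cb_0^p\qquad\text{a.e.\ on }O.
\]
For a suitable $K=K(d,p)$ it follows that $\Theta_K\ge e^p-Cb_0^p$ on $O$. Almost everywhere else the flow is unchanged, so $\Theta_K\ge-Cb_0^p$ there. Put $C_0=Cb_0^p$. On $\cA$ we have $e\ge e_0$, and $\cA$ exhausts $(0,T)\times B_{R_0}$ in measure as $e_0\to\infty$. This proves both inequalities of the theorem for large $e_0$.

We check membership in $X$. The flow is a limit, in the energy class, of flows that equal $(u_0,u_0\otimes u_0)$ for $t\le0$ and outside the balls. It therefore has the right initial and boundary values. For $p>\frac{2d}{d+2}$, the integrability of the pressure required in \cite{SX} follows from the Calder\'on--Zygmund inequality.

All cylinders last at most $C/e_0$. By \eqref{S2} and Proposition~\ref{redis}, $\|u(t)-u_0\|_{L_2}^2$ is bounded by $C\int e_*^p$, taken over the part of $\{\xi>0\}$ in a time window of that length. With constants that may now depend on the balls and on $T$,
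\[
\|u-u_0\|_{L_\infty(L_2)}^2\le Ce_0^{p-1},\qquad\|\epsilon\|_{L_p}^p+\|\sigma\|_{L_q}^q\ge ce_0^p .
\]
So \eqref{X3} holds for large $e_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The function $s\mapsto\log(1+\exp s)$ is positive, convex and increasing, and lies between $s$ and $|s|+1$. Moreover $-\Theta_K$ is a convex function of $(\epsilon,\sigma,\epsilon\cdot\sigma)$. Together with Young's inequality this gives (A0)--(A3). The flows of Theorem~\ref{thmB} satisfy
\[
I\le T|\Omega|\exp(-M)+(C_0+1)/M .
\]
Hence $\inf I=0$. Since $f>0$, the infimum is not attained. Existence for $p\ge p_d$ is \cite[Theorem 6.7]{SX}.
\end{proof}

\begin{corollary}\label{cor}
Let $d\ge3$, $1<p<p_d$ and $u_0=0$. Then $X$ is not weakly sequentially closed, and $I$ is not weakly lower semicontinuous for any $f$ satisfying \textup{(A0)} and \textup{(A1)}.
\end{corollary}
\begin{proof}
Take the flow of Lemma~\ref{pump} with $E>C_E$ and $\eps$ small. Translate it into $\Omega$, and in time so that $t_1$ becomes $T$. It satisfies all conditions defining $X$ except \eqref{X3}. Add to its stress the divergence-free, weakly null fields $M\sin(2\pi jx_1)(\be_2\otimes\be_3+\be_3\otimes\be_2)$. For large $M$ and all large $j$, the resulting pairs lie in $X$, and $I$ is bounded on them. At their weak limit $I=\infty$.
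\end{proof}

\end{document}
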